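\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, latexsym}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{deff}[thm]{\bf Definition}
\newtheorem{expl}[thm]{\bf Example}

\newcommand{\eop}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\vp}{\varphi}

\title{Morphic Words with Well-Quasi-Ordered Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infinite word is morphic if it is the image, under a morphism, of a word
obtained by iterating a morphism. The factors of an infinite word are
well-quasi-ordered by the factor relation exactly when the word has a uniformly
recurrent suffix. Lhote, Lopez and Sch\"utze showed that this property is
decidable for automatic words and left the morphic case open. We prove that it
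is decidable for all morphic words. We also prove that it is decidable whether
a morphic word is almost periodic in the sense of Semenov. It follows that when
the factors of a morphic word are well-quasi-ordered, their maximal order type
can be computed.
\end{abstract}

\section{Introduction}

Iterating a morphism is one of the simplest ways to describe an infinite word
by finite means. Words obtained in this way appear in formal language theory,
symbolic dynamics and logic. This paper asks how regularly the factors of such
a word recur, and whether an algorithm can tell.

Let $\mu$ be the morphism with
\[ \mu(0) = 01, \qquad \mu(1) = 10. \]
Its iterates on $0$ converge to the Thue--Morse word $\mathbf{t} = 01101001\cdots$.
Each factor of $\mathbf{t}$ occurs in all sufficiently long factors of
$\mathbf{t}$. Since $\mathbf{t}$ contains no cube, the word $000\,\mathbf{t}$
does not have this property, although one of its suffixes does. A third kind of
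behavior is shown by
\begin{equation}
\label{eq-example}
x = 000\; \mu(000)\; \mu^2(000) \cdots .
\end{equation}
For each $n$, the word $\mu^n(x)$ is a suffix of $x$. Its factors of length at
most $2^n$ lie in the words $\mu^n(bc)$, $b,c \in \{0,1\}$, and so they are
factors of $\mathbf{t}$. Thus any word that occurs infinitely often in $x$ is a
factor of $\mathbf{t}$ and occurs in $x$ with bounded gaps. On the other hand,
each suffix of $x$ contains a cube $\mu^n(000)$, which occurs only finitely often.

A factor of an infinite word is \textbf{recurrent} if it has infinitely many
occurrences. We call the word \textbf{uniformly recurrent} if each of its factors
occurs in all of its sufficiently long factors, and \textbf{ultimately uniformly
recurrent} if it has a uniformly recurrent suffix. We call it \textbf{almost
periodic} if each \emph{recurrent} factor occurs in all sufficiently long
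factors. Each of these properties implies the next, and the examples show that
they are distinct. The last one is due to Semenov, see \cite{MSU}. (In the
survey \cite{MPS}, words with the three properties are called almost periodic,
eventually almost periodic, and generalized almost periodic, respectively.)

Nicolas and Pritykin \cite{NP} gave algorithms for the uniform recurrence of
purely morphic words and of automatic words. Durand \cite{DurandUR} and
Mitrofanov \cite{MitUR} then proved that uniform recurrence is decidable for all
morphic words. Ultimate uniform recurrence arises in the work of Lhote, Lopez and
Sch\"utze \cite{LLS}, who showed that it holds iff the factors of the word are
well-quasi-ordered by the factor relation. They decided it for automatic words,
where it can be expressed in a decidable logic, and left open whether it is
decidable for morphic words.

We will show that both ultimate uniform recurrence and almost periodicity are
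decidable for morphic words, with no restriction on the morphisms.

Testing the suffixes one after another with the algorithm of Durand and
Mitrofanov recognizes the positive instances. The difficulty is to know when to
stop. As (\ref{eq-example}) shows, a negative instance need not have any
recurrent factor with unbounded gaps. We will compute a single suffix which is
uniformly recurrent if any suffix is.

Our main tool is the coding of words by return words. The idea of forcing two
such codings, taken at different scales, to coincide is due to Durand
\cite{Durand98,DurandUR}. We prove first that when the word is ultimately
uniformly recurrent but not ultimately periodic, all letters of a suitable
presentation grow at the same rate. This leaves only finitely many possible
codings. We then show that a repeated coding carries uniform recurrence from a
suffix back to a longer suffix.

The sections are arranged as follows. Section~\ref{sec-words} relates recurrence
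to the factor ordering. In Section~\ref{sec-morphic} we state the known results
on morphic words that we need and put presentations into a convenient form.
Section~\ref{sec-balanced} deals with growth rates, and
Section~\ref{sec-coding} with codings by return words. We decide almost
periodicity in Section~\ref{sec-ap} and ultimate uniform recurrence in
Section~\ref{sec-completing}. Some open problems are listed in
Section~\ref{sec-conclusion}.

\section{Words and Recurrence}
\label{sec-words}

All alphabets are finite. An \textbf{infinite word} is indexed by the
nonnegative integers. A \textbf{two-sided word} is indexed by the integers, and
we identify two-sided words that differ by a shift. Factors are always finite.
A morphism is \textbf{nonerasing} if the image of each letter is nonempty.

Uniform recurrence is inherited by suffixes and by images under nonerasing
morphisms. We will often use the following observation: for any infinite word
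$x$ and any $L$, there is a suffix of $x$ all of whose factors of length $L$ are
recurrent in $x$.

\begin{lem}
\label{lem-reference}
Let $x$ be an infinite word, and let $t$ be a uniformly recurrent word all of
whose factors are factors of $x$.
\begin{enumerate}
\item $x$ is almost periodic iff each recurrent factor of $x$ is a factor of $t$.
\item If $x$ is almost periodic and $t$ is ultimately periodic, then $x$ is
ultimately periodic.
\item Each factor of a uniformly recurrent suffix of $x$ is a factor of $t$.
\end{enumerate}
\end{lem}

{\sl Proof.\/}
If $x$ is almost periodic, a recurrent factor of $x$ occurs in a long prefix of
$t$. Conversely, suppose that all recurrent factors of $x$ are factors of $t$,
and let $u$ be one of them. For some $L$, the word $u$ occurs in each factor of
$t$ of length $L$. By the above observation, $u$ occurs in all sufficiently long
factors of $x$.

If $t$ is ultimately periodic with period $p$, then by uniform recurrence each
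factor of $t$ of length $p+1$ begins and ends with the same letter. When $x$ is
almost periodic, the same holds for some suffix of $x$. This proves the second
claim. The third follows from the first, since the factors of a uniformly
recurrent suffix are recurrent. \eop

\begin{deff}
Let $u$ be a nonempty word. A \textbf{return word} to $u$ is a nonempty word $r$
such that $ru$ begins with $u$ and contains exactly two occurrences of $u$.
\end{deff}

A set of words is \textbf{well-quasi-ordered} if in each infinite sequence
$u_0,u_1,\ldots$ of its members there are $i<j$ such that $u_i$ is a factor of
$u_j$. The next fact is from \cite{LLS}. We include the short proof.

\begin{prop}
\label{prop-wqo}
The set of factors of an infinite word $x$ is well-quasi-ordered iff $x$ is
ultimately uniformly recurrent.
\end{prop}

{\sl Proof.\/}
Let $x = vx'$, where $x'$ is uniformly recurrent, and consider an infinite
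sequence of factors of $x$. We may assume that their lengths tend to infinity,
since otherwise some factor is repeated. Either infinitely many of them are
factors of $x'$, or infinitely many begin at the same position of $v$. In both
cases the first of these is a factor of a later one.

Suppose now that the factors of $x$ are well-quasi-ordered. The factor sets of
the successive suffixes of $x$ form a descending chain of downward closed sets,
which must become constant. Thus $x$ has a suffix $x'$ whose factors are all
recurrent. If a factor $u$ of $x'$ occurred with unbounded gaps, then $x'$ would
contain $ru$ for infinitely many return words $r$ to $u$. But none of these words
is a factor of another. \eop

The \textbf{maximal order type} of a well-quasi-ordered set of words is the
supremum of the ordinals that are order types of its linear extensions.

\begin{prop}
\label{prop-mot}
Let $q$ be the least number of letters that must be deleted from the beginning of
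$x$ to leave a uniformly recurrent word. Then the maximal order type of the set
of factors of $x$ is $\omega\cdot(q+1)$.
\end{prop}

{\sl Proof.\/}
Let $x^{(i)}$ be $x$ without its first $i$ letters, and let $F_i$ be the set of
factors of $x^{(i)}$. If $F_i = F_{i+1}$, then each prefix of $x^{(i)}$ occurs
again later, so that all factors of $x^{(i)}$ are recurrent and $F_i = F_q$. This
is impossible for $i<q$. Hence, for $i<q$, the set $F_i - F_{i+1}$ consists of
all sufficiently long prefixes of $x^{(i)}$.

Listing $F_q, F_{q-1}-F_q, \ldots, F_0-F_1$ in this order, each by increasing
length, gives a linear extension of type $\omega\cdot(q+1)$. In each of these
$q+1$ sets, any word is a factor of all but finitely many of the others. So any
linear extension is a union of $q+1$ suborderings of type $\omega$, and its type
is at most their natural sum $\omega\cdot(q+1)$. \eop

\section{Morphic Words}
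\label{sec-morphic}

\begin{deff}
A \textbf{presentation} $(\sigma,a,\vp)$ consists of a morphism
$\sigma: A^* \to A^*$, a letter $a \in A$ with $\sigma(a) = aw$ for some word
$w$, and a morphism $\vp$ defined on $A^*$, such that the words
\[ z = a\,w\,\sigma(w)\,\sigma^2(w)\cdots \qquad\text{and}\qquad x = \vp(z) \]
are infinite. We call $z$ the \textbf{fixed point} of the presentation, and $x$
a \textbf{morphic word}. The presentation is \textbf{growing} if $\vp$ is
nonerasing, each letter of $A$ occurs in $z$, and $|\sigma^n(b)| \to \infty$ for
all $b \in A$.
\end{deff}

A morphic word is always given to an algorithm by a presentation. Any suffix of
$x$ may be written as $v\,\vp(\sigma^k(w)\sigma^{k+1}(w)\cdots)$ with $v$
nonempty. We obtain a presentation of it by adding a new first letter $a'$, with
$\sigma(a') = a'\sigma^k(w)$ and $\vp(a') = v$.

We will use the following known results.

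\begin{thm}
\label{thm-known}
Given a morphic word $x$, one can
\begin{enumerate}
\item compute a presentation of $x$ in which $\sigma$ and $\vp$ are nonerasing
{\rm \cite{CN,Honkala,DurandUP}};
\item decide whether a given word is a factor of $x$, and whether it is a
recurrent factor of $x$ {\rm \cite{CT}};
\item decide whether $x$ is ultimately periodic {\rm \cite{DurandUP,MitUP}};
\item decide whether $x$ is uniformly recurrent {\rm \cite{DurandUR,MitUR}}.
\end{enumerate}
\end{thm}

A letter $b$ is \textbf{bounded} if the lengths $|\sigma^n(b)|$ are bounded.

\begin{thm}[\cite{ER,Pansiot}]
\label{thm-pushy}
Suppose that $\sigma$ is nonerasing. One can compute the set of bounded letters
and decide whether $z$ has arbitrarily long factors made of bounded letters. If
it does, there is a nonempty word $v$ all of whose powers are factors of $z$.
\end{thm}

For positive sequences, we write $f(n) \asymp g(n)$ when $f(n)/g(n)$ lies between
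two positive constants.

\begin{thm}[see \cite{SS}]
\label{thm-growth}
For each letter $b$ of a growing presentation there are an integer $d \geq 0$ and
an algebraic number $\theta>1$ with $|\sigma^n(b)| \asymp n^d\theta^n$. Both can
be computed from the incidence matrix of $\sigma$.
\end{thm}

We call $n^d\theta^n$ the \textbf{order} of $b$.

A morphism $\tau: B^* \to B^*$ is \textbf{primitive} if for some $n$, each word
$\tau^n(b)$ contains all letters of $B$. The fixed point of a primitive morphism
is linearly recurrent, and so is its image under a nonerasing morphism. We need
this fact in the following form.

\begin{thm}[\cite{DHS}]
\label{thm-lr}
Suppose that $t$ has a growing presentation $(\tau,b,\vp)$ with $\tau$ primitive,
and that $t$ is not ultimately periodic. Then there is an integer $K \geq 1$ such
that for all $\ell \geq 1$:
\begin{itemize}
\item[{\rm (L1)}] each factor of $t$ of length at most $\ell$ occurs in each
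factor of $t$ of length at least $K\ell$;
\item[{\rm (L2)}] distinct occurrences in $t$ of a word of length $\ell$ begin at
least $\ell/K$ positions apart.
\end{itemize}
\end{thm}

By (L2), a word of length $\ell$ has at most
\begin{equation}
\label{eq-count}
KL/\ell + 1
\end{equation}
occurrences in a factor of $t$ of length $L$.

The next proposition disposes of the degenerate cases. The change of alphabet in
its proof is Pansiot's \cite{Pansiot}.

\begin{prop}
\label{prop-normal}
There is an algorithm which, given a morphic word $x$, does one of the following.
\begin{enumerate}
\item It reports correctly that $x$ is ultimately periodic.
\item It reports correctly that $x$ is not almost periodic.
\item It returns a growing presentation of $x$, together with a presentation of a
word $t$ as in Theorem~\ref{thm-lr} all of whose factors are factors of $x$.
\end{enumerate}
\end{prop}

{\sl Proof.\/}
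By Theorem~\ref{thm-known}, we may assume that $x$ is not ultimately periodic and
that $\sigma$ and $\vp$ are nonerasing. Suppose that $z$ has arbitrarily long
factors made of bounded letters, and let $v$ be as in Theorem~\ref{thm-pushy}.
Applying Lemma~\ref{lem-reference} to the word $\vp(v)\vp(v)\cdots$, we see that
$x$ is not almost periodic.

Otherwise $z = c_0u_0c_1u_1\cdots$, where the letters $c_i$ are not bounded and
the words $u_i$ are made of bounded letters and have bounded length. Take as a
new alphabet the triples $[c_iu_ic_{i+1}]$. This is a finite set, which we can
compute. Let $\vp'([cud]) = \vp(cu)$. Let $\sigma'([cud])$ list, from left to
right, the triples that occur in $\sigma(cud)$ and begin inside $\sigma(c)$.

The word $\sigma(u)$ is made of bounded letters, while each of $\sigma(c)$ and
$\sigma(d)$ contains a letter that is not bounded. Since $\sigma(z)=z$, it
follows that $\sigma'$ fixes
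\[ z' = [c_0u_0c_1][c_1u_1c_2]\cdots, \]
and clearly $\vp'(z') = x$. The length of $\sigma'^n([cud])$ is the number of
occurrences in $\sigma^n(c)$ of letters that are not bounded. This number tends
to infinity, because the words $\sigma^n(c)$ are factors of $z$ whose lengths
tend to infinity. Thus we have a growing presentation, which we again denote
$(\sigma,a,\vp)$.

Some power of the incidence matrix of $\sigma$ is block triangular, with each
diagonal block primitive or zero. Since $\sigma$ is nonerasing, some power of
$\sigma$ therefore restricts to a primitive morphism $\tau$ on a subalphabet.
Passing to a further power, we may assume that $\tau(b)$ begins with $b$, for
some letter $b$. Let $t$ be the word presented by $(\tau,b,\vp)$. It is uniformly
recurrent, and its factors are factors of $x$, since $b$ occurs in $z$. If $t$ is
ultimately periodic, then $x$ is not almost periodic, by
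Lemma~\ref{lem-reference}. Otherwise we are in the third case. \eop

The first two outcomes answer both of our questions.
\textit{From now on we assume the third. We fix $t$ and $K$, and call a finite
word \textbf{legal} if it is a factor of $t$.} Legality is decidable, and by
Lemma~\ref{lem-reference}, $x$ is almost periodic iff all of its recurrent
factors are legal. The constant $K$ is needed in the proofs, but not by the
algorithms.

\section{Balanced Presentations}
\label{sec-balanced}

\begin{deff}
A growing presentation is \textbf{balanced} if all of its letters have the same
order.
\end{deff}

By Theorem~\ref{thm-growth}, this property is decidable. The next result applies
to any growing presentation, not only to that of $x$.

\begin{prop}
\label{prop-balanced}
Let $(\sigma,a,\vp)$ be a growing presentation with fixed point $z$. If some
suffix of $\vp(z)$ has only legal factors, then the presentation is balanced.
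\end{prop}

{\sl Proof.\/}
Write $\sigma(a) = aw$ and $z = ay$, so that $\sigma(y)$ is a proper suffix of
$y$. Let $g(n)$ be the largest order of a letter of $y$. Since $g$ grows
exponentially,
\[ |\sigma^n(a)| = 1 + \sum_{j<n}|\sigma^j(w)| \asymp |\sigma^n(w)|. \]
So it suffices to show that all letters of $y$ have order $g$. Call a letter of
$y$ \emph{fast} if its order is $g$, and \emph{slow} otherwise. The image of a
slow letter contains only slow letters, and the image of a fast letter contains a
fast letter.

Assume that there is a slow letter. Then both fast and slow letters occur in each
suffix $\sigma^n(y)$. Hence $y$ has a factor $fsf'$, where $f,f'$ are fast
letters and $s$ is a nonempty word of slow letters.

Consider the two maps that take a fast letter $c$ to the first and to the last
fast letter of $\sigma(c)$. Choose $p \geq 1$ so that their $p$th powers are
idempotent, and so large that $\tau = \sigma^p$ satisfies
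\begin{equation}
\label{eq-long}
|\tau(b)| > |\vp(c)| \quad \text{for all letters } b,c.
\end{equation}
Replace $fsf'$ by the part of $\tau(fsf')$ that runs from the last fast letter of
$\tau(f)$ to the first fast letter of $\tau(f')$. We may then assume that
\[ \tau(f) = \alpha f \beta, \qquad \tau(f') = \beta' f' \alpha', \]
where $\beta,\beta'$ are possibly empty words of slow letters. By induction,
$\tau^n(fsf') = L_nS_nR_n$, where
\begin{eqnarray*}
L_n &=& \tau^{n-1}(\alpha)\cdots\tau(\alpha)\,\alpha\, f,\\
R_n &=& f'\,\alpha'\,\tau(\alpha')\cdots\tau^{n-1}(\alpha'),
\end{eqnarray*}
and where $S_0 = s$ and $S_{n+1} = \beta\,\tau(S_n)\,\beta'$. Note that $L_n$ is
a suffix of $L_{n+1}$ and $R_n$ is a prefix of $R_{n+1}$. By (\ref{eq-long}), the
lengths $|\vp(S_n)|$ are strictly increasing.

Let $g'$ be the largest order of a slow letter. Then $|S_n|$ is at most a
constant times $\sum_{j \leq n} g'(pj)$, so that
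$|S_n| = O(g'(pn)) = o(g(pn))$. Since $|\tau^n(f)|$ and $|\tau^n(f')|$ exceed
$|L_n|$ and $|R_n|$, respectively, by at most $|S_n|$, we have
\[ |L_n| \asymp |R_n| \asymp g(pn). \]

Let $M = (3K^2+1)^2$, let $n$ be large, and put
$\ell = \min\{|\vp(L_n)|,|\vp(R_n)|\}$. Let $P$ be the suffix of $\vp(L_n)$ of
length $\ell$, and $Q$ the prefix of $\vp(R_n)$ of length $\ell$. The $M+1$ words
\[ P\,\vp(S_j)\,Q, \qquad n \leq j \leq n+M, \]
are factors of $\vp(\tau^n(y))$. If $n$ is large enough, they are therefore
legal, and by the above estimates their lengths are at most $3\ell$.

By (L1), all of them occur in a legal word $W$ of length $3K\ell$. As their
lengths are distinct, they determine $M+1$ distinct pairs consisting of an
occurrence of $P$ and an occurrence of $Q$ in $W$. But by (\ref{eq-count}), each
of $P$ and $Q$ occurs at most $3K^2+1$ times in $W$. This is a contradiction.
\eop

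Properties (L1) and (L2) are preserved when all legal words are reversed. Thus
Proposition~\ref{prop-balanced} holds equally for words that are infinite to the
left.

\begin{expl}
{\rm The word $\prod_{n \geq 0} \mu^{2n}(0)\mu^n(0)$ is almost periodic, by the
argument used for (\ref{eq-example}). It has a growing presentation over a first
letter and two copies of $\{0,1\}$, on which $\sigma$ acts as $\mu^2$ and as
$\mu$. This presentation is not balanced. By Lemma~\ref{lem-reference} and
Proposition~\ref{prop-balanced}, the word has no uniformly recurrent suffix.}
\end{expl}

\section{Coding by Return Words}
\label{sec-coding}

Suppose that $\rho$ is a morphism which maps the letters of an alphabet $D$ to
distinct return words to a word $u$. For a word $s$ over $D$, the \textbf{cuts}
of $\rho(s)$ are the places where the image of a letter of $s$ begins or ends.
The following lemma is standard, cf.\ \cite{Durand98}.

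\begin{lem}
\label{lem-cuts}
Let $s$ be a word over $D$. Put $W = \rho(s)u$ if $s$ is finite, and
$W = \rho(s)$ if $s$ is infinite or two-sided.
\begin{enumerate}
\item The occurrences of $u$ in $W$ begin exactly at the cuts. In particular, $W$
determines $s$.
\item A finite word $v$ occurs in $s$ iff $\rho(v)u$ occurs in $W$.
\item An infinite word $s$ is uniformly recurrent iff $\rho(s)$ is.
\end{enumerate}
\end{lem}

{\sl Proof.\/}
By induction on $|v|$, each word $\rho(v)u$ begins with $u$. So an occurrence of
$u$ begins at each cut. An occurrence beginning strictly inside the image
$\rho(d)$ of a letter would be a third occurrence of $u$ in $\rho(d)u$. This
proves the first claim. It follows that in any occurrence of $\rho(v)u$ in $W$,
the cuts of $\rho(v)$ are consecutive cuts of $\rho(s)$, which gives the second
claim.

Finally, suppose that $\rho(s)$ is uniformly recurrent and that $v$ is a factor of
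$s$. Then $\rho(v)u$ occurs in $\rho(v')$ for each sufficiently long factor $v'$
of $s$, and so $v$ occurs in $v'$. The converse holds since $\rho$ is nonerasing.
\eop

Let $B$ be an alphabet, and fix an ordered list $E$ of two-letter words over $B$
in which each letter of $B$ appears. We associate a coding with a morphism $h$
defined on $B^*$.

Let $u$ be the longest prefix of $t$ that occurs in all the words $h(b)$,
$b \in B$. The coding is defined when $u$ is nonempty. Write $h(b) = p_bq_b$,
where $q_b$ begins at the first occurrence of $u$. For $bc$ in $E$, the word
$q_bp_cu$ is a factor of $h(bc)$ that begins and ends with $u$. The occurrences
of $u$ in it divide $q_bp_c$ into return words to $u$. Number the distinct return
words so obtained, for all $bc$ in $E$, in order of first appearance. Let $D$ be
the set of these numbers, let $\rho(d)$ be the return word with number $d$, and
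let $\pi(bc) \in D^+$ record the division, so that
\[ \rho(\pi(bc)) = q_bp_c. \]

\begin{deff}
The triple $(u,\rho,\pi)$ is the \textbf{coding} of $h$, and the map $\pi$ is its
\textbf{pattern}.
\end{deff}

The coding can be computed from $h$, and the pattern determines $D$. If
$v = v_0v_1\cdots$ is an infinite word whose two-letter factors are in $E$, we
put
\[ \pi[v] = \pi(v_0v_1)\,\pi(v_1v_2)\cdots . \]
Then
\begin{equation}
\label{eq-onesided}
h(v) = p_{v_0}\,\rho(\pi[v]).
\end{equation}
For a two-sided word $v$ we define $\pi[v]$ in the same way, and obtain
\begin{equation}
\label{eq-twosided}
h(v) = \rho(\pi[v]).
\end{equation}

\begin{lem}
\label{lem-finite}
Let $h_0,h_1,\ldots$ be morphisms on $B^*$, and let $m_k = \min_b |h_k(b)|$.
Suppose that $m_k \to \infty$, that there is a constant $C$ with
$|h_k(b)| \leq Cm_k$ for all $k$ and $b$, and that $h_k(bc)$ is legal for all $k$
and all $bc$ in $E$. Then the coding $(u_k,\rho_k,\pi_k)$ of $h_k$ is defined for
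all large $k$, the lengths $|u_k|$ tend to infinity, and there are only finitely
many distinct patterns $\pi_k$.
\end{lem}

{\sl Proof.\/}
Suppose that $m_k \geq K$. By (L1),
$|u_k| \geq \lfloor m_k/K \rfloor \geq m_k/(2K)$. The length of $\pi_k(bc)$ is at
most the number of occurrences of $u_k$ in $h_k(bc)$, which by (\ref{eq-count})
is at most $4CK^2+1$. Each letter of $D$ occurs in some $\pi_k(bc)$, so the size
of $D$ is bounded as well. \eop

\section{Deciding Almost Periodicity}
\label{sec-ap}

The presentation of an almost periodic word need not be balanced. We therefore
describe the recurrent factors of $x$ by finitely many two-sided words and treat
the halves of these words separately.

Replacing $\sigma$ by a power, we assume in this section that
$|\sigma(b)| \geq 3$ for each letter $b$.

\begin{lem}
\label{lem-twosided}
One can compute a power $\tau$ of $\sigma$ and a nonempty set $I$ of two-letter
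words $e$, each with a factorization $\tau(e) = \alpha_e\,e\,\beta_e$ in which
$\alpha_e$ and $\beta_e$ are nonempty, such that the recurrent factors of $x$ are
exactly the factors of the two-sided words
\[ X_e = \vp\bigl(\cdots\tau^2(\alpha_e)\,\tau(\alpha_e)\,\alpha_e\;e\;
\beta_e\,\tau(\beta_e)\,\tau^2(\beta_e)\cdots\bigr), \qquad e \in I. \]
\end{lem}

{\sl Proof.\/}
Let $R$ be the set of recurrent two-letter factors of $z$, which we can compute.
Since $x = \vp(\sigma^n(z))$, each word $\vp(\sigma^n(e))$ with $e \in R$ is
recurrent in $x$. Conversely, let $u$ be recurrent in $x$. For large $n$, each
occurrence of $u$ lies in the image under $\vp\circ\sigma^n$ of two consecutive
letters of $z$, and some two-letter word is used at infinitely many positions. So
the recurrent factors of $x$ are the factors of the words $\vp(\sigma^n(e))$, for
$e \in R$ and $n \geq 0$.

Let $e \in R$. Extend an occurrence of $e$ in $z = \sigma(z)$, other than one at
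the beginning, by a letter on each side. The resulting factor of length $4$ lies
in the image under $\sigma$ of two consecutive letters. As there are infinitely
many such occurrences, we can choose $\gamma(e) \in R$ so that $e$ occurs in
$\sigma(\gamma(e))$ with at least one letter on each side.

Choose $p \geq 1$ such that $\gamma^p$ is idempotent, and put $\tau = \sigma^p$
and $I = \gamma^p(R)$. Each $e \in I$ is fixed by $\gamma^p$, which gives the
required factorization of $\tau(e)$. The factors of $X_e$ are the factors of the
words $\vp(\tau^n(e))$, and so they are recurrent in $x$. Moreover, for any
$e \in R$, the word $\sigma^n(e)$ is a factor of $\sigma^{n+i}(\gamma^i(e))$. We
can choose $i \geq p$ so that $p$ divides $n+i$, and then $\gamma^i(e) \in I$.
\eop

Each $X_e$ has two morphic halves. For the right half, extend $\tau$ and $\vp$ to
a new letter $a^+$ by
\[ \tau(a^+) = a^+\beta_e, \qquad \vp(a^+) = \vp(e). \]
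For the left half, use a new letter $a^-$ with
\[ \tau(a^-) = \tau(\alpha_e)\,a^-, \qquad \vp(a^-) = \vp(\alpha_e). \]
After unused letters are discarded, these are growing presentations, the second
one read from right to left. Placing their fixed points side by side gives the
two-sided word
\[ \xi_e = \cdots\tau^2(\alpha_e)\,\tau(\alpha_e)\,a^-\;a^+\,\beta_e\,
\tau(\beta_e)\cdots, \]
with $\vp(\xi_e) = X_e$. We rename letters so that the $2|I|$ halves have pairwise
disjoint alphabets. Let $B$ be the union of these alphabets, and let $E$ list the
two-letter factors of the words $\xi_e$.

For each $k$ we define a morphism $h_k$ on $B^*$. On the alphabet of any one
half, $h_k$ is $\vp\circ\tau^n$, where $n$ is least such that all letters of that
alphabet have images of length at least $k$. The exponent may differ from one
half to another. Since each half of $\xi_e$ is fixed by $\tau$, we have
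\begin{equation}
\label{eq-same}
h_k(\xi_e) = X_e \qquad \text{for all } k \text{ and all } e \in I.
\end{equation}
Let $(u_k,\rho_k,\pi_k)$ be the coding of $h_k$, when it is defined.

\begin{deff}
A \textbf{certificate} consists of indices $k,k'$ whose codings have the same
pattern $\pi$, over an alphabet $D$, and a morphism $\lambda: D^* \to D^*$, such
that
\begin{itemize}
\item $\rho_{k'} = \rho_k \circ \lambda$, and
\item each word $\lambda(d)$, $d \in D$, contains all two-letter factors of all
the words $\pi[\xi_e]$, $e \in I$.
\end{itemize}
\end{deff}

A certificate can be checked, since the two-letter factors of $\pi[\xi_e]$ are
determined by the three-letter factors of $\xi_e$, which we can compute.

\begin{prop}
\label{prop-certificate}
The word $x$ is almost periodic iff there is a certificate.
\end{prop}

{\sl Proof.\/}
Suppose that there is a certificate, and put $s_e = \pi[\xi_e]$. By
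(\ref{eq-twosided}) and (\ref{eq-same}),
\[ \rho_k(\lambda(s_e)) = \rho_{k'}(s_e) = X_e = \rho_k(s_e). \]
So $\lambda(s_e) = s_e$, up to a shift, by Lemma~\ref{lem-cuts}. Each
$\lambda(d)$ has length at least $2$. Thus any factor $v$ of $s_e$ lies in
$\lambda^n(dd')$ for some $n$ and some factor $dd'$ of $s_e$. Then $v$ occurs in
$\lambda^{n+1}(c)$ for each $c \in D$, and hence in all sufficiently long factors
of each of the words $s_{e'}$, $e' \in I$. Applying $\rho_k$ and
Lemma~\ref{lem-twosided}, we see that each recurrent factor of $x$ occurs in all
sufficiently long recurrent factors of $x$. By the observation at the beginning
of Section~\ref{sec-words}, $x$ is almost periodic.

Suppose now that $x$ is almost periodic. Then all factors of the words $X_e$ are
legal. By Proposition~\ref{prop-balanced}, the presentation of each half is
balanced. The minimality of the exponents in the definition of $h_k$ then gives
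$k \leq |h_k(b)| \leq Ck$ for all $b$ and all $k \geq 1$, where $C$ is a
constant. By (\ref{eq-same}), the words $h_k(bc)$ with $bc$ in $E$ are legal. So
Lemma~\ref{lem-finite} applies, and infinitely many $h_k$ have the same pattern
$\pi$.

Fix one such $k$, and let $k'$ be another with $|u_{k'}| \geq |u_k|$. Both $u_k$
and $u_{k'}$ are prefixes of $t$, so each occurrence of $u_{k'}$ begins with an
occurrence of $u_k$. Each word $\rho_{k'}(d)$ appears in some
$X_e = \rho_k(\pi[\xi_e])$, extending from the beginning of one occurrence of
$u_{k'}$ to the beginning of the next. By Lemma~\ref{lem-cuts}, it is therefore
$\rho_k(\lambda(d))$ for some word $\lambda(d)$.

The word $\rho_{k'}(d)$ is legal, and by (L2) its length is at least
$|u_{k'}|/K$. If $k'$ is large enough, then by (L1) it contains each of the
finitely many legal words $\rho_k(cc')u_k$, where $cc'$ is a two-letter factor of
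some $\pi[\xi_e]$. By Lemma~\ref{lem-cuts}, $\lambda(d)$ contains each such
$cc'$. \eop

\begin{thm}
\label{thm-ap}
It is decidable whether a morphic word is almost periodic.
\end{thm}

{\sl Proof.\/}
Apply Proposition~\ref{prop-normal}. In its third case, search in parallel for a
certificate and for a recurrent factor of $x$ that is not legal. By
Proposition~\ref{prop-certificate} and Lemma~\ref{lem-reference}, exactly one of
the searches succeeds. \eop

\section{Completing the Proof}
\label{sec-completing}

It remains to find the one suffix that has to be tested.

\begin{prop}
\label{prop-suffix}
Suppose that $x$ is almost periodic and that its growing presentation
$(\sigma,a,\vp)$ is balanced. Then one can compute a suffix of $x$ which is
uniformly recurrent iff $x$ is ultimately uniformly recurrent.
\end{prop}

{\sl Proof.\/}
Let $\sigma(a) = aw$. By Theorem~\ref{thm-known}, we can find an $i$ such that all
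two-letter factors of
\[ y = \sigma^i(w)\,\sigma^{i+1}(w)\cdots \]
are recurrent in $z$. Note that $\sigma(y)$ is a proper suffix of $y$. Put
\[ x_j = \vp(\sigma^j(y)), \qquad j \geq 0. \]
These are suffixes of $x$, and $x_{j+1}$ begins strictly later than $x_j$. Hence
$x$ is ultimately uniformly recurrent iff some $x_j$ is uniformly recurrent.

Let $B$ be the set of letters of $y$, let $E$ list the two-letter factors of $y$,
and let $h_n$ be the restriction of $\vp\circ\sigma^n$ to $B^*$. For $bc$ in $E$,
the word $h_n(bc)$ is recurrent in $x$, and so it is legal. Since the
presentation is balanced, Lemma~\ref{lem-finite} applies. By computing the
codings $(u_n,\rho_n,\pi_n)$ one after another, we therefore find $n$ and $m$ with
\[ m \geq n+2 \qquad\text{and}\qquad \pi_n = \pi_m. \]
Call this common pattern $\pi$.

\medskip
\textbf{Claim:} \textit{For each $j \geq 0$, if $x_{m+j}$ is uniformly recurrent,
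then so is $x_{n+j+1}$.}
\medskip

The word $\sigma^j(y)$ is a suffix of $y$, so its two-letter factors are in $E$.
Let $b$ be its first letter, and put $s = \pi[\sigma^j(y)]$. By
(\ref{eq-onesided}),
\begin{eqnarray*}
x_{m+j} &=& h_m(\sigma^j(y)) \;=\; v\,\rho_m(s),\\
x_{n+j} &=& h_n(\sigma^j(y)) \;=\; v'\rho_n(s),
\end{eqnarray*}
where $v$ is a prefix of $h_m(b)$ and $v'$ is a prefix of $h_n(b)$. If $x_{m+j}$
is uniformly recurrent, so is its suffix $\rho_m(s)$. By Lemma~\ref{lem-cuts},
the words $s$ and $\rho_n(s)$ are then uniformly recurrent. Now $\sigma^{j+1}(y)$
is obtained from $\sigma^j(y)$ by deleting at least its first letter $b$. Thus
$x_{n+j+1} = h_n(\sigma^{j+1}(y))$ is a suffix of $\rho_n(s)$, which proves the
claim.

Suppose that $x$ is ultimately uniformly recurrent, and let $k$ be least such
that $x_k$ is uniformly recurrent. If $k = m+j$ with $j \geq 0$, then
$n+j+1 < k$, and the claim contradicts the choice of $k$. So $k<m$, and $x_m$ is
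uniformly recurrent. Thus $x_m$ is the required suffix. \eop

We can now prove our main result.

\begin{thm}
\label{thm-main}
It is decidable whether a morphic word is ultimately uniformly recurrent.
\end{thm}

{\sl Proof.\/}
Apply Proposition~\ref{prop-normal}. The answer is yes in its first case and no
in its second. In the third case, test whether $x$ is almost periodic, using
Theorem~\ref{thm-ap}, and whether its growing presentation is balanced. Both
conditions are necessary, the second by Lemma~\ref{lem-reference} and
Proposition~\ref{prop-balanced}. If both hold, compute the suffix given by
Proposition~\ref{prop-suffix}, and decide by Theorem~\ref{thm-known} whether it
is uniformly recurrent. \eop

\begin{cor}
\label{cor-wqo}
It is decidable whether the set of factors of a morphic word is
well-quasi-ordered by the factor relation. If it is, one can compute the first
position at which a uniformly recurrent suffix begins, and the maximal order type
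of the set of factors.
\end{cor}

{\sl Proof.\/}
The first statement follows from Proposition~\ref{prop-wqo} and
Theorem~\ref{thm-main}. In the positive case, test the suffixes in order until a
uniformly recurrent one is found, and apply Proposition~\ref{prop-mot}. \eop

\section{Conclusion and Open Problems}
\label{sec-conclusion}

Ultimate periodicity and uniform recurrence were known to be decidable for
morphic words. Theorems~\ref{thm-ap} and~\ref{thm-main} add almost periodicity
and ultimate uniform recurrence, and Corollary~\ref{cor-wqo} answers the question
left open in \cite{LLS}. Our algorithms wait for a pattern to repeat, and we have
not tried to bound their running time.

We end with two problems. In the second, several uniformly recurrent words may
contribute factors at once, which cannot happen for a single almost periodic
word.

\medskip
\textbf{Problem.} What is the complexity of deciding whether a morphic word is
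ultimately uniformly recurrent?

\medskip
\textbf{Problem.} Given morphisms $\sigma,\vp$ and a word $w$, is it decidable
whether the set of all factors of the words $\vp(\sigma^n(w))$, $n \geq 0$, is
well-quasi-ordered? Is this decidable for the set of factors of an indexed
language?

\end{document}
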